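\documentclass{article}
\usepackage{a4,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\ug}{\underline{\gamma}}
\newcommand{\ef}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
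\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{\sf A theorem of Gabriel type for moduli of quiver bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quivers without oriented cycles, and the stability parameters, for which all moduli stacks of semistable quiver bundles on a curve of positive genus are smooth, or irreducible, of the expected dimension. The quivers are the oriented trees of type $A$, $D$, and $E$. For these, we give an exact criterion for non-emptiness and a closed formula for the motives of the moduli stacks, in all ranks. The results on irreducibility and existence are stronger than the known ones even for holomorphic chains.
\end{abstract}

\section*{Introduction}

Fix a quiver $Q=(V,A,t,h)$ and a smooth projective curve $X$ of genus $g\ge1$. A $Q$-bundle consists of vector bundles $E_i$, $i\in V$, on $X$ and maps $\varphi_a\colon E_{t(a)}\to E_{h(a)}$, $a\in A$. Schmitt \cite{S1} constructed projective moduli spaces of semistable $Q$-bundles when $Q$ is an oriented tree, and the construction was later extended to all quivers \cite{S2}, \cite{AC}. One would now like to know when these spaces are non-empty, irreducible, or smooth, and what their Betti numbers are.

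Answers in arbitrary rank have been obtained for the quivers $\bullet\to\cdots\to\bullet$. First, Bradlow, Garc\'\i a-Prada, and Gothen \cite{BGG} treated holomorphic triples with parameter $\alpha\ge 2g-2$. Second, for holomorphic chains whose consecutive parameters differ by more than $2g-2$, smoothness was proved in \cite{AGS}, a recursion for the motives was found in \cite{GHS} and \cite{GH}, and non-emptiness and irreducibility were settled by Bradlow, Garc\'\i a-Prada, Gothen, and Heinloth \cite{BGGH}. The last paper also deals with the coarse moduli spaces when all differences equal $2g-2$. Finally, there are explicit formulas for pairs \cite{MR} and a counting formula of Harder--Narasimhan type for linear and cyclic quivers \cite{MS}. Much of this work rests on the relation between chains and Higgs bundles, which is not available for a tree with branch points.

In this paper, we show that the four questions are governed by one number $c$, the \emph{gap} of the stability parameter. It is defined in terms of representations of $Q$ in vector spaces, and it can be positive only for the oriented trees of Gabriel's theorem \cite{Ga}. If $c>0$, the non-empty moduli spaces correspond to the lattice points of explicit cones built from the positive roots. All moduli stacks are irreducible of the expected dimension if and only if $c>g-1$, and all are smooth of the expected dimension if and only if $c>2g-2$. In the last range, we compute their motives by a closed formula. For chains, $c$ is the smallest difference of consecutive parameters. So the bound $2g-2$ of \cite{BGGH} drops to $0$ for existence and to the optimal value $g-1$ for irreducibility.

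The main tool is a lower bound for the slopes of the quotients of the sheaf which carries the obstructions (Proposition~\ref{key}). To prove it, we rescale the stability parameter until a given $Q$-bundle breaks into smaller pieces or has a semistable generic fibre. Inductions of this kind occur in Langer's proof of Bogomolov's inequality \cite{La} and, for chains, in \cite{GH}; the role of the generic fibre for large parameters is discussed in \cite{S3}. The second tool is the stack of $Q$-bundles with rigid generic fibre. It serves the same purpose as the stack of prioritary sheaves on a ruled surface \cite{Wa}, and we study it with the reflection functors of \cite{BGP}. The existence proof uses a saturation argument modelled on \cite{Sf} and \cite{DW}. The shape of the closed formula is suggested by \cite{LR}, \cite{Re}, and \cite{Jo}.

\subsection*{Notations and conventions}
We work over $\C$. The curve $X$ is connected of genus $g\ge1$, with canonical bundle $\omega$. The quiver $Q$ is finite and connected, has at least one arrow, and has no oriented cycles. It is \emph{Dynkin} if its graph is of type $A$, $D$, or $E$.

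A \emph{module} is a finite dimensional representation of $Q$ in vector spaces. The simple module at $i$ is $S_i$, with dimension vector $e_i\in\Z^V$. The Euler form is
$$\ef xy=\sum_{i\in V}x_iy_i-\sum_{a\in A}x_{t(a)}y_{h(a)}.$$
A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, that is, if its orbit in the representation space is open. For $Q$ Dynkin, $\Phi^+$ is the set of positive roots and $M_\beta$ is the indecomposable module with dimension vector $\beta\in\Phi^+$. The symbol $\one[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise.

\section{Statement of the main results}

\subsection*{Quiver bundles and semistability}
A \emph{type} is a pair $\gamma=(r,d)\in\N^V\times\Z^V$ with $r\ne0$. The type of a non-zero $Q$-bundle $E$ is given by $r_i=\rk E_i$ and $d_i=\deg E_i$. We set
$$\chi(\gamma,\gamma')=(1-g)\ef r{r'}+\ef r{d'}-\ef d{r'}.$$
A \emph{stability parameter} is a pair of linear forms $\kappa,\eta\colon\Z^V\to\Q$ with $\kappa(e_i)>0$ for all $i$. It defines the slopes
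$$\nu(r)=\frac{\eta(r)}{\kappa(r)},\qquad \mu(\gamma)=\frac{\kappa(d)+\eta(r)}{\kappa(r)}.$$
A $Q$-bundle $E\neq0$ is \emph{semistable} if $\mu(F)\le\mu(E)$ for all subobjects $0\ne F\subsetneq E$, and \emph{stable} if these inequalities are strict. On a curve, this includes the $\vartheta$-semistability of \cite{S1}. For modules, one uses $\nu$ in the same way \cite{Ki}.

The semistable $Q$-bundles of type $\gamma$ form an open substack $\fM(\gamma)$ of finite type in the stack of all $Q$-bundles, and they have a projective moduli space $\mathcal M(\gamma)$ \cite{S1}, \cite{S2}. The \emph{expected dimension} of $\fM(\gamma)$ is $-\chi(\gamma,\gamma)$.

\subsection*{The gap}
The \emph{gap} of $(\kappa,\eta)$ is the real number
$$c=\inf\bigl\{\,\nu(M)-\nu(N)\ \big|\ M,N\text{ semistable modules},\ \Ext^1(M,N)\ne0\,\bigr\}.$$
We will see in Lemma~\ref{gap} that $c>0$ holds exactly when $Q$ is Dynkin and all $M_\beta$ are stable. In that case, the Auslander--Reiten formula $\Ext^1(M,N)=\Hom(N,\tau M)^\vee$ shows that $c$ is the minimum of $\nu(M)-\nu(\tau M)$ over the non-projective indecomposable modules $M$.

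\begin{Ex}
Let $\kappa(e_i)=1$ for all $i$. For the chain $1\to\cdots\to n$ with $\eta(e_i)=\alpha_i$ and $\alpha_1>\dots>\alpha_n$, one finds $c=\min_i(\alpha_i-\alpha_{i+1})$.

Next, let $Q$ consist of three arrows with a common head, and let $\eta$ be $0$ at the head and $\alpha>0$ at the tails. The slopes along the Auslander--Reiten quiver are $0$, $\alpha/2$, $3\alpha/5$, $2\alpha/3$, $3\alpha/4$, $\alpha$, and $c=3\alpha/20$.
\end{Ex}

\subsection*{The main results}

\begin{Thm}\label{A}
{\rm i)} All non-empty stacks $\fM(\gamma)$ are smooth of the expected dimension if and only if $c>2g-2$.

{\rm ii)} All non-empty stacks $\fM(\gamma)$ are irreducible of the expected dimension if and only if $c>g-1$. In this case, the general member of $\fM(\gamma)$ has a rigid generic fibre. For fixed $\gamma$, the non-empty stacks belonging to any two such parameters have a dense open substack in common.

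{\rm iii)} Parameters as in {\rm i)} exist if and only if $Q$ is Dynkin. The same holds for {\rm ii)}.
\end{Thm}

\begin{Thm}\label{B}
Suppose $c>0$. A semistable $Q$-bundle of type $\gamma=(r,d)$ exists on $X$ if and only if there are real numbers $x_\beta\ge0$, $\beta\in\Phi^+$, with
\begin{equation}\label{cone}
r=\sum_\beta x_\beta\,\beta,\qquad d=\sum_\beta x_\beta\bigl(\mu(\gamma)-\nu(\beta)\bigr)\beta .
\end{equation}
\end{Thm}

For a triple $E_1\to E_2$ with $\kappa=(1,1)$ and $\eta=(\alpha,0)$, condition (\ref{cone}) reads $0\le\mu(\gamma)r_2-d_2\le\frac\alpha2\min(r_1,r_2)$. This is the familiar necessary condition of \cite{BGG}, which is therefore sufficient for every $\alpha>0$.

For the third result, let $\LL$ be the class of the affine line, $\widehat K$ the dimensional completion of $K_0(\mathrm{Var}_\C)[\LL^{-1}]$, and $Z(z)=\sum_n[\Sym^nX]z^n$. The stack of vector bundles of rank $m$ and any fixed degree has the class
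$$b_m=\LL^{(m^2-1)(g-1)}\,\frac{[\Jac X]}{\LL-1}\,\prod_{k=2}^mZ(\LL^{-k})$$
in $\widehat K$ (\cite{BD}, see also \cite{GHS}). Let $Q$ be Dynkin, and put
$$\Pi(\beta)=\{\,\beta'\in\Phi^+\mid\beta-\beta'\in\Phi^+,\ \ef{\beta'}\beta>0\,\},\qquad\beta\in\Phi^+.$$
For $m\ge1$, define $a(m\beta,d)\in\widehat K$ by
\begin{equation}\label{prod}
\sum_{d\in\Z^V}a(m\beta,d)\,z^d=b_m\cdot\sum_{n\in\Z}z^{n\beta}\cdot\prod_{\beta'\in\Pi(\beta)}\ \prod_{k=1}^{m}Z\bigl(\LL^{m\ef{\beta'}\beta-k}z^{\beta'}\bigr).
\end{equation}
Each coefficient is a finite sum, because the linear form $f(x)=\ef x\beta-\ef\beta x$ vanishes at $\beta$ and equals $2\ef{\beta'}\beta-1>0$ at $\beta'\in\Pi(\beta)$. Set $a(r,d)=0$ if $r$ is not a multiple of a root. For a sequence $\ug=(\gamma_1,\dots,\gamma_l)$ of types $\gamma_j=(r_j,d_j)$, put
$$w(\ug)=\LL^{-\sum_{i<j}\chi(\gamma_j,\gamma_i)}.$$

\begin{Thm}\label{C}
Suppose that $c>2g-2$ and that $\nu$ is injective on $\Phi^+$. Then, for every type $\gamma$,
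\begin{equation}\label{formula}
[\fM(\gamma)]=\sum_{l\ge1}\ \sum_{\gamma_1+\dots+\gamma_l=\gamma}\varepsilon(\ug)\,w(\ug)\,a(\gamma_1)\cdots a(\gamma_l),
\end{equation}
where
$$\varepsilon(\ug)=\prod_{j=1}^{l-1}\Bigl(\one\bigl[\nu(r_j)>\nu(r_{j+1})\bigr]-\one\bigl[\mu(\gamma_1+\dots+\gamma_j)>\mu(\gamma)\bigr]\Bigr).$$
The sum converges in $\widehat K$.
\end{Thm}

\begin{Cor}\label{D}
Suppose $c>0$ and $c\ge2g-2$. Let $\gamma$ satisfy {\rm(\ref{cone})}, and assume that all semistable $Q$-bundles of type $\gamma$ are stable. Then $\mathcal M(\gamma)$ is a connected projective manifold of dimension $1-\chi(\gamma,\gamma)$. Its class is $\LL-1$ times the sum {\rm(\ref{formula})}, formed with any sufficiently close parameter which satisfies the hypotheses of Theorem~\ref{C}.
\end{Cor}

The polynomial $\sum(-1)^{p+q}h^{p,q}u^pv^q$ of $\mathcal M(\gamma)$ is thus obtained by substituting $uv$ for $\LL$, $(1-u)^g(1-v)^g$ for $[\Jac X]$, and $\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-uvz)}$ for $Z(z)$. For $g\ge 2$, this applies in particular to all components of the $\C^*$-fixed locus in the moduli spaces of Higgs bundles of coprime rank and degree.

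\subsection*{Concluding remarks}
It was pointed out in \cite{S1} that semistability involves the weights $\kappa(e_i)$ in addition to the usual parameters. They are indispensable here. By \cite{Ma}, there is a quiver of type $E_7$ for which no parameter with all $\kappa(e_i)=1$ makes every indecomposable module stable.

The preprint \cite{Si} asserts that, for $\kappa(e_i)=1$ and any quiver without multiple arrows, the obstruction spaces vanish as soon as $\eta(e_{t(a)})-\eta(e_{h(a)})>2g-2$ for all $a$. This is incompatible with Theorem~\ref{A}. The argument there tests the surjectivity of a map to a direct sum one summand at a time. For a counterexample, take four arrows with a common head, $\eta$ equal to $0$ at the head and to $\alpha>0$ at the tails, and a general module $M$ of dimension $(1,1,1,1;2)$. Then $M\otimes\cO_X$ is stable, and its obstruction space is $H^1(\cO_X)\ne0$.

\section{Preliminaries on modules and quiver bundles}

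\subsection*{Positive gaps}
The next lemma belongs to the theory of total stability, cf.\ \cite{DGK}. Its last part relies on the following theorem of Chang, Qiu, and Zhang \cite{CQZ}, which goes back to a conjecture of Reineke \cite{Re}: \emph{every Dynkin quiver has a stability function for which all indecomposable modules are stable.} This amounts to finitely many strict inequalities, so the function may be taken to be $\nu=\eta/\kappa$ with rational $\kappa$ and $\eta$ as above.

\begin{Lem}\label{gap}
The following conditions are equivalent:
{\rm(a)} $c>0$;
{\rm(b)} $\nu(M)>\nu(N)$ for all stable modules $M,N$ with $\Ext^1(M,N)\ne0$;
{\rm(c)} $Q$ is Dynkin and all indecomposable modules are stable.

If $c\le\rho$ for some $\rho\ge0$, there are stable modules $M,N$ with $\Ext^1(M,N)\ne0$ and $\nu(M)-\nu(N)\le\rho$. A Dynkin quiver has parameters with arbitrarily large gap.
\end{Lem}

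\begin{proof}
Passing to Jordan--H\"older factors, we may compute $c$ with stable modules only. Clearly, (a) implies (b).

Assume (b). Refine the Harder--Narasimhan filtration of a module to one with stable factors. By (b), this filtration splits. So every indecomposable module is stable, and it is rigid, again by (b). Hence, there are only finitely many modules of each dimension vector $r$. Tits' dimension count gives $\ef rr>0$ for $r\ne0$, so $Q$ is Dynkin.

Assume (c), and let $0\to N\to L\to M\to0$ be a non-split sequence with $M,N$ stable. An indecomposable summand $L'$ of $L$ admits non-zero maps $N\to L'$ and $L'\to M$. Thus, $\nu(N)\le\nu(L')\le\nu(M)$. Equality throughout would give $N\cong M$, although $M$ is rigid. There are only finitely many pairs $(M,N)$, so $c$ is attained and positive.

For the second assertion, either (b) fails or $c$ is attained. The last one follows from \cite{CQZ}, because $(\kappa,s\eta)$ has gap $sc$ for $s>0$.
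\end{proof}

\subsection*{Homological algebra}
For $Q$-bundles $E$ and $F$, let $\cH(E,F)$ and $\cC(E,F)$ be the kernel and the cokernel of
$$\bigoplus_{i\in V}\cHom(E_i,F_i)\longrightarrow\bigoplus_{a\in A}\cHom(E_{t(a)},F_{h(a)}),\qquad(f_i)\longmapsto(f_{h(a)}\varphi_a-\varphi_af_{t(a)}).$$
The fibre of $\cC(E,F)$ at a closed or generic point $x$ is $\Ext^1(E_x,F_x)$, where $E_x$ and $F_x$ denote the fibres, viewed as modules. The hypercohomology of this two term complex is $\Ext^*(E,F)$ \cite{GK}. Hence, $\Hom(E,F)=H^0(\cH)$, $\Ext^2(E,F)=H^1(\cC)$, and there is an exact sequence
\begin{equation}\label{ext}
0\longrightarrow H^1(\cH)\longrightarrow\Ext^1(E,F)\longrightarrow H^0(\cC)\longrightarrow0 .
\end{equation}
If $E$ and $F$ have types $\gamma$ and $\gamma'$, then $\chi(\cH)-\chi(\cC)=\chi(\gamma,\gamma')$.

The deformations of $E$ have tangent space $\Ext^1(E,E)$ and obstruction space $\Ext^2(E,E)$. So every component of the stack of $Q$-bundles has at least the expected dimension, and the stack is smooth of the expected dimension at $E$ if and only if $\Ext^2(E,E)=0$.

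We use freely the standard properties of Harder--Narasimhan filtrations: they exist, are unique, are compatible with field extensions, and their type is constructible in families (cf.\ \cite{HL}).

\subsection*{Some semistable objects}

\begin{Lem}\label{products}
{\rm i)} If $M$ is a semistable module and $G$ a semistable vector bundle, then $M\otimes G$ is a semistable $Q$-bundle of slope $\nu(M)+\mu(G)$.

{\rm ii)} For every rational $\rho\ge0$, there are semistable vector bundles $G\subset G'$ of the same rank with $\mu(G')-\mu(G)=\rho$.
\end{Lem}

\begin{proof}
i) A subobject $F$ satisfies $\deg F_i\le\mu(G)\rk F_i$ for all $i$, and its generic fibre has slope at most $\nu(M)$.

ii) Write $\rho=p/n$. The stack of inclusions $G\subset G'$ of bundles of rank $n$ and degrees $0$ and $p$ is irreducible, and it surjects onto both stacks of bundles. Since $g\ge1$, the semistability of $G$ and that of $G'$ are non-empty open conditions on it.
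\end{proof}

\section{Scaling the stability parameter}

For real $s\ge0$, put
$$\mu_s(r,d)=\frac{\kappa(d)+s\,\eta(r)}{\kappa(r)}.$$
We speak of \emph{$s$-semistability} and write $\fM_s(\gamma)$ for the corresponding stack. For a $Q$-bundle $E\ne0$, let $I(E)$ be the set of those $s\ge0$ for which $E$ is $s$-semistable. We say that $E$ \emph{breaks at $u$} if there is an exact sequence $0\to E'\to E\to E''\to0$ of non-zero $u$-semistable $Q$-bundles of the same $\mu_u$-slope.

\begin{Lem}\label{scale}
{\rm i)} The set $I(E)$ is a closed interval, possibly empty.

{\rm ii)} If $u>0$ is an end point of $I(E)$, then $E$ breaks at $u$, with $\nu(E')\ne\nu(E)$.

{\rm iii)} If $0\in I(E)$, then $E$ breaks at $0$, or $E=S_i\otimes G$ with $G$ semistable.

{\rm iv)} If $I(E)$ is unbounded, the generic fibre of $E$ is semistable.
\end{Lem}

\begin{proof}
Among the subobjects with a given rank vector, choose one for which $\kappa(\deg)$ is maximal. It is saturated. These finitely many subobjects suffice to test $s$-semistability for all $s$, and each imposes an affine linear inequality on $s$. This gives i). At an end point $u>0$, a non-constant one among these inequalities becomes an equality, which gives ii). Letting $s\to\infty$ gives iv).

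For iii), let $\rho$ be the largest slope of a subsheaf of any $E_i$. The largest subsheaves of slope $\rho$ of the $E_i$ (zero where there is none) form a subobject of $\mu_0$-slope $\rho$. So all non-zero $E_i$ are semistable of slope $\rho$. If there are at least two of them, take $E'=S_i\otimes E_i$ for a sink $i$ of the support of $E$.
\end{proof}

\subsection*{The central estimate}
No assumption on $Q$ or on the sign of $c$ is needed in the next result.

\begin{Prop}\label{key}
Let $E$ and $F$ be $s$-semistable, and let $W$ be a semistable vector bundle with $\Hom(\cC(E,F),W)\ne0$. Then
$$\mu(W)\ \ge\ \mu_s(F)-\mu_s(E)+sc.$$
\end{Prop}

\begin{proof}
We use induction on $\sum_i(\rk E_i+\rk F_i)$, for all $s$ at once. We must show that the affine linear function
$$\psi(u)=\mu(W)+\mu_u(E)-\mu_u(F)-uc$$
is non-negative on the interval $I=I(E)\cap I(F)$.

Let $u$ be an end point of $I$. If $E$ breaks at $u$, the exact sequence
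$$\cC(E'',F)\longrightarrow\cC(E,F)\longrightarrow\cC(E',F)\longrightarrow0$$
shows that one of the outer terms has a non-zero map to $W$. So $\psi(u)\ge0$, by induction. The same argument applies if $F$ breaks at $u$. Otherwise, Lemma~\ref{scale} gives $u=0$, $E=S_i\otimes G$, and $F=S_j\otimes G'$, with $G$ and $G'$ semistable. Then $\cC(E,F)$ is a sum of copies of $G^\vee\otimes G'$. This bundle is semistable, as we are in characteristic zero. Hence, $\mu(W)\ge\mu(G')-\mu(G)$, which says $\psi(0)\ge0$.

This settles the case of a bounded interval. If $I$ is unbounded, the generic fibres of $E$ and $F$ are semistable. Their $\Ext^1$ is non-zero, because $\cC(E,F)$ has positive rank. The pairs of semistable modules with these dimension vectors and non-zero $\Ext^1$ form a locally closed set in the product of the representation spaces. It has a $\C(X)$-point, and thus a complex point. So $\psi'=\nu(E)-\nu(F)-c\ge0$. As $\psi$ is non-negative at the left end point of $I$, we are done.
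\end{proof}

\begin{Cor}\label{vanish}
{\rm i)} If $sc>2g-2$ and $E,F$ are $s$-semistable with $\mu_s(E)\le\mu_s(F)$, then $\Ext^2(E,F)=0$.

{\rm ii)} If $E$ is semistable and $\cN=\cC(E,E)/\text{torsion}$, then $\deg\cN\ge c\cdot\rk\cN$.
\end{Cor}

\begin{proof}
For i), take $W=\omega$ and use Serre duality. For ii), take for $W$ the Harder--Narasimhan quotient of $\cN$ of least slope.
\end{proof}

Suppose $sc>2g-2$ and $\mu_s(\gamma_1)>\dots>\mu_s(\gamma_l)$. Let $\fF_s(\ug)$ be the stack of filtered $Q$-bundles whose successive quotients are $s$-semistable of types $\gamma_1,\dots,\gamma_l$. By part i), each $\fM_s(\gamma_j)$ is smooth of the expected dimension, and $\fF_s(\ug)$ is a tower of vector bundle stacks over $\prod_j\fM_s(\gamma_j)$, just as for chains \cite{GHS}. So it is empty or smooth of pure dimension, and
\begin{equation}\label{strata}
\dim\fF_s(\ug)=-\chi(\gamma,\gamma)+\sum_{i<j}\chi(\gamma_i,\gamma_j),\qquad[\fF_s(\ug)]=w(\ug)\prod_j[\fM_s(\gamma_j)],
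\end{equation}
where $\gamma=\sum\gamma_j$. The forgetful map from $\fF_s(\ug)$ to the Harder--Narasimhan stratum of type $\ug$ is an equivalence on geometric points. Therefore, the stratum has the same dimension and the same class.

\subsection*{Numerical constraints}
Assume $c>0$. We introduce the convex polytope and the \emph{discriminant}
$$P(r)=\Bigl\{\,\sum_{\beta\in\Phi^+} x_\beta\,\nu(\beta)\beta\ \Big|\ x_\beta\ge0,\ \sum_{\beta\in\Phi^+} x_\beta\,\beta=r\Bigr\},\qquad D(r,d)=\nu(r)\kappa(d)-\eta(d).$$
Condition (\ref{cone}) says that $\mu(\gamma)r-d\in P(r)$.

\begin{Prop}\label{necessary}
If $E$ is $s$-semistable of type $\gamma=(r,d)$, then $\mu_s(\gamma)r-d\in sP(r)$ and $D(\gamma)\ge0$.
\end{Prop}

\begin{proof}
The vector $p(u)=\mu_u(\gamma)r-d$ is affine linear in $u$, with derivative $\nu(r)r$. We show $p(u)\in uP(r)$ for $u\in I(E)$, by induction on $\sum r_i$.

Let $u$ be an end point. If $E$ breaks at $u$, then $p(u)$ is the sum of the corresponding vectors of $E'$ and $E''$, and we use $P(r')+P(r'')\subset P(r)$. If not, $u=0$, $E=S_i\otimes G$, and $p(0)=0$. Convexity now settles the case of a bounded interval. If $I(E)=[u,\infty)$, the geometric generic fibre is a sum of indecomposable modules of slope $\nu(r)$. So $\nu(r)r\in P(r)$, and $p(s)\in uP(r)+(s-u)P(r)=sP(r)$.

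Finally, write $p(s)=s\sum x_\beta\nu(\beta)\beta$ as in the definition of $P(r)$ and apply $\eta$. This gives $D(\gamma)=s\sum x_\beta\kappa(\beta)(\nu(\beta)-\nu(r))^2\ge0$.
\end{proof}

\section{Quiver bundles with rigid generic fibre}

In this section, $Q$ is a disjoint union of Dynkin quivers, and no stability parameter is involved. Let $\fR(\gamma)=\fR_Q(\gamma)$ be the open substack of $Q$-bundles of type $\gamma$ whose generic fibre is rigid. For such an $E$, the sheaf $\cC(E,E)$ is torsion, so $\Ext^2(E,E)=0$. Thus, $\fR(\gamma)$ is empty or smooth of pure dimension $-\chi(\gamma,\gamma)$.

\subsection*{Reflections}
The Quot scheme of length $l$ quotients of a bundle of rank $n>0$ on $X$ has dimension $ln$. The classes of these schemes have the generating series
$$q_n(z)=\prod_{k=0}^{n-1}Z(\LL^kz)$$
\cite{Bi}, \cite{GHS}. The class of a relative Quot scheme is that of the base times the same coefficient. Indeed, after stratifying the base, the bundle has a complete flag of subbundles, and the flag cuts the Quot scheme into towers of affine bundles over products of the base with symmetric powers of $X$.

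Let $i$ be a sink, $Q^*$ the quiver obtained by reversing the arrows at $i$, and $\sigma$ the reflection of $\Z^V$ in $e_i$. It carries the Euler form of $Q$ to that of $Q^*$. Put $\gamma^*=(r^*,d^*)=(\sigma r,\sigma d)$. For a $Q$-bundle $E$ of type $\gamma$, the bundle $B=\bigoplus_{h(a)=i}E_{t(a)}$ has rank $r_i+r_i^*$ and degree $d_i+d_i^*$.

Suppose $r_i^*\ge0$. For $E$ in $\fR_Q(\gamma)$, the map $B\to E_i$ is generically surjective. For $E^*$ in $\fR_{Q^*}(\gamma^*)$, the map $E_i^*\to B$ is injective. Replacing a surjection at $i$ by its kernel preserves the endomorphism algebra of a module \cite{BGP}, and hence preserves and reflects rigidity. For $l\ge0$, let $\fU_l\subset\fR_Q(r,d-le_i)$ be the open substack where $B\to E_i$ is surjective. We obtain two stratifications.
\begin{itemize}
\item[(R1)] The locus in $\fR_Q(\gamma)$ where $B\to E_i$ has a cokernel of length $l$ is the relative Quot scheme over $\fU_l$ of length $l$ quotients of the dual of the image. This bundle has rank $r_i$.
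\item[(R2)] The locus in $\fR_{Q^*}(\gamma^*)$ where $B/E_i^*$ has torsion of length $l$ is the relative Quot scheme over $\fU_l$ of length $l$ quotients of the kernel of $B\to E_i$. This bundle has rank $r_i^*$.
\end{itemize}
Since $\ef{e_i}r=r_i$ and $\ef r{e_i}=-r_i^*$, a non-empty $\fU_l$ has dimension
\begin{equation}\label{dimU}
\dim\fU_l=-\chi(\gamma,\gamma)-l(r_i+r_i^*).
\end{equation}
We also recall from \cite{BGP} that a suitable sequence of reflections at sinks takes any non-zero vector of $\N^V$ out of $\N^V$. A positive root becomes a simple root on the way.

\begin{Prop}\label{rigid}
The stack $\fR(\gamma)$ is empty or irreducible. For $n\ge1$, it is non-empty if and only if $\fR(n\gamma)$ is non-empty.
\end{Prop}

\begin{proof}
We allow $r=0$ and use induction on the number of vertices. Let $i$ be a sink, and let $Q^\circ$ and $\gamma^\circ$ be obtained by deleting $i$.

If $r_i=0$, then $\fR_Q(\gamma)$ equals $\fR_{Q^\circ}(\gamma^\circ)$ for $d_i=0$ and is empty otherwise.

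Let $r_i>0$ and $r_i^*\le0$. A module of dimension $r$ is rigid if and only if its restriction to $Q^\circ$ is rigid and the sum of the maps into $i$ is injective. So $\fR_Q(\gamma)$ is the open part, given by $E_i$ being locally free, of the stack of extensions $0\to B\to E_i\to C\to0$. The latter is a vector bundle stack over the product of $\fR_{Q^\circ}(\gamma^\circ)$ with the stack of coherent sheaves $C$ of rank $-r_i^*$ and degree $-d_i^*$, which is empty or irreducible. Moreover, $\fR_Q(\gamma)$ is non-empty if and only if $\fR_{Q^\circ}(\gamma^\circ)$ is non-empty and either $r_i^*<0$ or $d_i^*\le0$. In both cases, the assertions follow by induction.

Finally, let $r_i>0$ and $r_i^*>0$. By (\ref{dimU}), the strata in (R1) and (R2) have codimension $lr_i^*$ and $lr_i$. So $\fU_0$ is open and dense in both $\fR_Q(\gamma)$ and $\fR_{Q^*}(\gamma^*)$, and likewise for $n\gamma$. We may therefore replace $(Q,\gamma)$ by $(Q^*,\gamma^*)$. After finitely many such steps, we reach one of the first two cases.
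\end{proof}

\begin{Prop}\label{class}
For $\beta\in\Phi^+$ and $m\ge1$, the stack $\fR(m\beta,d)$ has a class in $\widehat K$, and this class is $a(m\beta,d)$. In particular, the stack is empty unless $d\in\Z\beta+\N\Pi(\beta)$.
\end{Prop}

\begin{proof}
The last statement follows from the first, since a non-empty stack has a non-zero Poincar\'e series. We use induction on the number of reflections at sinks needed to make $\beta$ simple. For a simple root, $\Pi(\beta)$ is empty and (\ref{prod}) is the formula for $b_m$.

Let $i$ be a sink, $\beta\ne e_i$, and suppose the claim holds for $Q^*$ and $\beta^*=\sigma\beta$. Put $p=\beta_i$ and $p^*=\beta_i^*$. The form $f(x)=\ef x\beta-\ef\beta x$ is compatible with $\sigma$, and $f(e_i)=p+p^*$. The stack $\fU_l$ is open in $\fR_{Q^*}(m\beta^*,\sigma(d-le_i))$. By induction, it has a class, and it is empty unless $f(d-le_i)\ge0$. So only finitely many $\fU_l$ are non-empty; if $p=p^*=0$, at most one is. Let $A(z)=\sum_d[\fR_Q(m\beta,d)]z^d$ and $A^*(z)=\sum_d[\fR_{Q^*}(m\beta^*,\sigma d)]z^d$. Then (R1) and (R2) give
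\begin{equation}\label{castle}
A(z)=A^*(z)\cdot q_{mp}(z^{e_i})\big/q_{mp^*}(z^{e_i}).
\end{equation}

It remains to check that the right hand side of (\ref{prod}) transforms in the same way. The reflection $\sigma$ matches the decompositions of $\beta$ and of $\beta^*$ into two positive roots different from $e_i$, and it preserves the corresponding factors. The number $p-p^*=\ef\beta{e_i}+\ef{e_i}\beta$ is $0$, $1$, or $-1$.

If $p=p^*$, no decomposition involves $e_i$, and the quotient in (\ref{castle}) is $1$.

If $p=p^*+1$, there is one more decomposition, $\beta=e_i+(\beta-e_i)$. As $\ef{e_i}\beta=p>0$, it contributes $e_i$ to $\Pi(\beta)$, with the factor $\prod_{k=1}^mZ(\LL^{mp-k}z^{e_i})$. This is the quotient in (\ref{castle}).

If $p^*=p+1$, there is one more decomposition, $\beta^*=e_i+(\beta^*-e_i)$. For the Euler form of $Q^*$, we have $\ef{e_i}{\beta^*}=-p$ and $\ef{\beta^*-e_i}{\beta^*}=p^*$. So $A^*$ has the extra factor $\prod_{k=1}^mZ(\LL^{mp^*-k}z^{\beta+e_i})$. In the presence of $\sum_nz^{n\beta}$, we may replace $z^{\beta+e_i}$ by $z^{e_i}$. The factor then cancels against the quotient in (\ref{castle}).
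\end{proof}

\section{Proof of Theorem~\ref{A}}

Since $2g-2\ge g-1\ge0$, part iii) follows from Lemma~\ref{gap}.

\subsection*{Smoothness}
If $c>2g-2$, we apply Corollary~\ref{vanish}, i). Suppose $c\le2g-2$. Choose stable modules $M,N$ with $\Ext^1(M,N)\ne0$ and $\delta=\nu(M)-\nu(N)\le2g-2$. By Lemma~\ref{products}, there are semistable bundles $G,G'$ with $G'\subset G\otimes\omega$ and $\mu(G')-\mu(G)=\delta$, and
\begin{equation}\label{test}
E=(M\otimes G)\oplus(N\otimes G')
\end{equation}
is semistable. Its obstruction space contains $\Ext^1(M,N)\otimes H^1(G^\vee\otimes G')$, which is non-zero by Serre duality. This proves i).

\subsection*{Irreducibility}
Let $c>g-1$, so that $Q$ is Dynkin. Let $\mathfrak Z$ be an irreducible component of $\fM(\gamma)$ with its reduced structure. Choose a smooth morphism $S\to\mathfrak Z$ from a smooth connected variety. There are only finitely many modules of dimension $r$. So the fibres of the family on $S\times X$ are all isomorphic over a dense open subset $U$. Let $p$ lie in the image of $U$ in $S$, and let $E$ be the corresponding $Q$-bundle. Write $\cH=\cH(E,E)$, let $\mathcal T$ be the torsion subsheaf of $\cC=\cC(E,E)$, and put $\cN=\cC/\mathcal T$.

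After trivializing the bundles locally, the reduced scheme $U$ maps into a single orbit of the representation space. Hence, for $(p,x)\in U$, a tangent vector to $S$ at $p$ induces the trivial deformation of the module $E_x$. This means that its image in $H^0(\cC)$ under (\ref{ext}) vanishes at almost all $x$, so it lies in $H^0(\mathcal T)$. The image of $T_pS$ in $\Ext^1(E,E)$ has dimension $\dim\mathfrak Z+h^0(\cH)$. Using Corollary~\ref{vanish}, ii), we find
\begin{align*}
\dim\mathfrak Z&\le h^1(\cH)+h^0(\mathcal T)-h^0(\cH)\\
&=-\chi(\gamma,\gamma)-\chi(\cN)\ \le\ -\chi(\gamma,\gamma)-(c+1-g)\rk\cN.
\end{align*}
On the other hand, $\dim\mathfrak Z\ge-\chi(\gamma,\gamma)$. So $\cN=0$, that is, $E$ lies in $\fR(\gamma)$.

Thus, $\fM(\gamma)\cap\fR(\gamma)$ is dense in $\fM(\gamma)$. It is open in $\fR(\gamma)$, which is irreducible of the expected dimension by Proposition~\ref{rigid} and does not depend on the parameter. This proves all the claims of ii) for $c>g-1$.

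\subsection*{The bound $g-1$ is sharp}
Suppose that $c\le g-1$, but that all non-empty $\fM(\gamma)$ are irreducible of the expected dimension. Let $E$ be semistable of type $\gamma$ and locally isomorphic to $T\otimes\cO_X$, for some module $T$. The $Q$-bundles with this local form are the same as $\Aut(T)$-torsors. At $E$, they form a smooth stack of dimension
$$-\chi(\cH(E,E))=-\chi(\gamma,\gamma)-\chi(\cC(E,E)).$$
Our assumption therefore implies:
\begin{itemize}
\item[$(*)$] One has $\chi(\cC(E,E))\ge0$. If equality holds, these objects are dense in $\fM(\gamma)$, so all fibres of all members of $\fM(\gamma)$ lie in the orbit closure of $T$.
\end{itemize}

Suppose first that some semistable module $T$ is not rigid. For $E=T\otimes\cO_X$, we get $\chi(\cC(E,E))=(1-g)\dim\Ext^1(T,T)\le0$. The orbit of $T$ is not dense, so there is a semistable module $T'$ of the same dimension vector outside its closure. Then $T'\otimes\cO_X$ contradicts $(*)$.

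So all semistable modules are rigid. We claim that there are semistable modules $M,N$ with
$$\Ext^1(M,N)\ne0,\qquad\Ext^1(N,M)=0,\qquad\delta=\nu(M)-\nu(N)\le g-1.$$
If $Q$ is Dynkin, take the pair from Lemma~\ref{gap}. The module category is directed, so two indecomposable modules never have extensions in both directions. If $Q$ is not Dynkin, choose $0\ne r\in\N^V$ with $\ef rr\le0$. Let $T_1,\dots,T_l$ be the Harder--Narasimhan factors of a general module of dimension $r$, ordered by decreasing slope. Its stratum is open and has codimension $-\sum_{i<j}\ef{\dim T_i}{\dim T_j}$ \cite{Re}. As $\Hom(T_i,T_j)=0$ for $i<j$, we get $\Ext^1(T_i,T_j)=0$ for $i\le j$. But $\bigoplus T_j$ is not rigid. So $\Ext^1(T_j,T_i)\ne0$ for some $j>i$, and we take $M=T_j$, $N=T_i$.

Now form $E$ as in (\ref{test}), with semistable bundles $G,G'$ of the same rank $n$ and $\mu(G')-\mu(G)=\delta$. Here, $T=(M\oplus N)^{\oplus n}$, and
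$$\chi(\cC(E,E))=n^2(\delta+1-g)\dim\Ext^1(M,N)\le0.$$
By $(*)$, we have $\delta=g-1\ge0$. So we may choose $G\subset G'$. Tensoring a non-zero class in $\Ext^1(M,N)$ with this inclusion gives an extension of $M\otimes G$ by $N\otimes G'$. It is semistable of the same type as $E$. Its general fibre $T'$ is a non-split extension of $M^{\oplus n}$ by $N^{\oplus n}$. Thus, $T$ is a proper degeneration of $T'$, and $T'$ is not in the orbit closure of $T$. This contradicts $(*)$ and finishes the proof. \qed

\section{Proof of Theorem~\ref{B}}

Condition (\ref{cone}) is necessary by Proposition~\ref{necessary}. Assume from now on that it holds.

\subsection*{The case $c>2g-2$}
The equations (\ref{cone}) have rational coefficients, so we may take the $x_\beta$ rational. For a suitable $n\ge1$, there are semistable bundles $G_\beta$ of rank $nx_\beta$ and slope $\mu(\gamma)-\nu(\beta)$, for all $\beta$ with $x_\beta\neq0$. By Lemma~\ref{products}, $\bigoplus M_\beta\otimes G_\beta$ is semistable of type $n\gamma$. By Theorem~\ref{A}, ii), and Proposition~\ref{rigid}, the stack $\fR(n\gamma)$ is non-empty and its general member is semistable. By the same proposition, $\fR(\gamma)$ is non-empty and irreducible.

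Let $\ug=(\gamma_1,\dots,\gamma_l)$ be the Harder--Narasimhan type of a general member $E$ of $\fR(\gamma)$. An open part of $\fF_1(\ug)$ then has dimension $-\chi(\gamma,\gamma)$, so (\ref{strata}) gives $\sum_{i<j}\chi(\gamma_i,\gamma_j)=0$. This equation is homogeneous. Hence, $\fF_1(n\ug)$ has pure dimension $-\chi(n\gamma,n\gamma)$. Its open part lying over $\fR(n\gamma)$ is non-empty, because it contains $E^{\oplus n}$. So the general member of $\fR(n\gamma)$ has Harder--Narasimhan type $n\ug$. It follows that $l=1$, and $E$ is semistable.

This proves the theorem for $g=1$. Let $g\ge2$ and $c>0$ from now on.

\subsection*{General curves}
Condition (\ref{cone}) does not involve the genus. So an elliptic curve $Y$ carries a semistable $Q$-bundle $E$ of type $\gamma$ with rigid generic fibre. Choose $g-1$ disjoint pairs of points at which the fibres of $E$ are rigid, and hence isomorphic as modules. Gluing gives a normalization map $\pi\colon Y\to X_0$ onto an irreducible nodal curve of arithmetic genus $g$, and a $Q$-bundle $E^0$ on $X_0$ with $\pi^*E^0=E$.

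Choose a smoothing of $X_0$ over $\C[[z]]$. The obstructions to extending $E^0$ over its infinitesimal neighbourhoods lie in $H^1(\cC(E^0,E^0))$. This group vanishes, as the sheaf has finite support. By Grothendieck's existence theorem, $E^0$ extends to the whole family.

We claim that the extension is semistable on the geometric generic curve. Let $F$ be a non-zero subobject there. After a finite base change, it has a flat limit $F^0\subset E^0$ with the same ranks and Euler characteristics. Let $\widetilde F\subset E$ be the saturated subobject which agrees generically with $F^0$. Then $F^0_i$ lies in the kernel of the map
$$\pi_*\widetilde F_i\longrightarrow\bigoplus_{x\text{ a node}}E^0_i|_x$$
which takes the difference of the values at the two preimages of $x$. At each node, the image has dimension at least $\rk F_i$. Therefore,
$$\deg F_i+(1-g)\rk F_i=\chi(F^0_i)\le\deg\widetilde F_i-(g-1)\rk F_i .$$
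So $\deg F_i\le\deg\widetilde F_i$ for all $i$, and $\mu(F)\le\mu(\widetilde F)\le\mu(\gamma)$. This proves the claim.

By the same vanishing of obstructions, the stack of smooth curves of genus $g$ with a $Q$-bundle of type $\gamma$ and rigid generic fibre is smooth over the moduli stack of curves. Semistability is open in families, and the moduli stack of curves is irreducible. Hence, all curves in a dense open substack carry a semistable $Q$-bundle of type $\gamma$.

\subsection*{Specialization to $X$}
We can now find a smooth projective family of curves over a discrete valuation ring $R$, with uniformizer $z$ and special fibre $X$, whose generic fibre carries a semistable $Q$-bundle of type $\gamma$. Extend its components to reflexive, hence locally free, sheaves on the total space. Since $Q$ has no oriented cycles, we can rescale them by powers of $z$ so that all the maps extend. Call the result $\cE^0$.

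We apply Langton's algorithm, following \cite{HL}, proof of Theorem~2.B.1. If $\cE^n|_X$ is not semistable, let $B^n$ be its maximal destabilizing subobject and $G^n$ the quotient, and put $\cE^{n+1}=\ker(\cE^n\to G^n)$. This is again a $Q$-bundle, and there is an exact sequence
$$0\longrightarrow G^n\longrightarrow\cE^{n+1}|_X\longrightarrow B^n\longrightarrow0 .$$
Suppose the process does not stop. The pairs $(\mu(B^n),\sum_i\rk B_i^n)$ decrease weakly in the lexicographic order, lie in a discrete set, and are bounded below. So they are constant for $n\ge n_0$. For these $n$, the map $B^{n+1}\to B^n$ is injective. It is bijective, as ranks and slopes agree and all $\kappa(e_i)$ are positive. Then $G^n\to G^{n+1}$ is bijective, too. It follows, vertex by vertex as in \cite{HL}, that $\cE^{n_0}/\cE^{n_0+m}$ is flat over $R/z^m$ with special fibre $G^{n_0}$, for all $m\ge1$.

The scheme of quotients of $\cE^{n_0}$ of the type of $G^{n_0}$ is closed in a product of relative Quot schemes. It is proper over $R$ and has a point over each $R/z^m$, so its generic fibre is non-empty. As $\mu(G^{n_0})<\mu(\gamma)$, this contradicts semistability on the generic curve. Hence, some $\cE^n|_X$ is semistable. \qed

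\section{Proof of Theorem~\ref{C}}

We prove the formula for all the slopes $\mu_s$, $s\ge1$, at once. For a decomposition $\ug$ of $\gamma=(r,d)$, put $\nu_j=\nu(r_j)$ and
$$\Delta_j=\Delta_j(s)=\sum_{i\le j}\kappa(r_i)\bigl(\mu_s(\gamma_i)-\mu_s(\gamma)\bigr),\qquad\Delta_0=\Delta_l=0.$$
The coefficient belonging to $\mu_s$ is
$$\varepsilon_s(\ug)=\prod_{j=1}^{l-1}\bigl(\one[\nu_j>\nu_{j+1}]-\one[\Delta_j(s)>0]\bigr).$$
Let $\Sigma_s(\gamma)$ be the right hand side of (\ref{formula}), formed with $\varepsilon_s$. We will show that $[\fM_s(\gamma)]-\Sigma_s(\gamma)$ is independent of $s$ and vanishes for large $s$.

\subsection*{Convergence}
Summation by parts gives $\sum_{j<l}\Delta_j(\nu_j-\nu_{j+1})=\sum_j\nu_j(\Delta_j-\Delta_{j-1})$. Expanding the right hand side, we obtain
\begin{equation}\label{hodge}
D(\gamma)=\sum_{j=1}^lD(\gamma_j)+s\sum_{j=1}^l\kappa(r_j)\bigl(\nu_j-\nu(r)\bigr)^2+\sum_{j=1}^{l-1}\Delta_j\,(\nu_{j+1}-\nu_j).
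\end{equation}
Call $\ug$ \emph{$s$-admissible} if $\varepsilon_s(\ug)\ne0$ and, for all $j$, we have $r_j=m_j\beta_j$ with $\beta_j\in\Phi^+$ and $\fR(\gamma_j)\ne\varnothing$. By Proposition~\ref{class}, only such sequences contribute to $\Sigma_s(\gamma)$, and the term of $\ug$ has dimension $-\chi(\gamma,\gamma)+\sum_{i<j}\chi(\gamma_i,\gamma_j)$. So the next lemma implies convergence.

\begin{Lem}\label{conv}
{\rm i)} Given $\gamma$, $s$, and a real number $C$, only finitely many $s$-admissible decompositions of $\gamma$ satisfy $\sum_{i<j}\chi(\gamma_i,\gamma_j)\ge C$.

{\rm ii)} For fixed $\gamma$ and large $s$, every $s$-admissible decomposition has $\beta_1=\dots=\beta_l$.
\end{Lem}

\begin{proof}
Write $d_j=n\beta_j+\sum_{\beta'\in\Pi(\beta_j)}n_{\beta'}\beta'$ with $n_{\beta'}\in\N$. Then
$$D(\gamma_j)=\sum_{\beta'} n_{\beta'}\,\kappa(\beta')\bigl(\nu(\beta_j)-\nu(\beta')\bigr).$$
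Here, $\nu(\beta')<\nu(\beta_j)$, because $\ef{\beta'}{\beta_j}>0$ yields a non-zero map between the stable modules $M_{\beta'}$ and $M_{\beta_j}$. So $D(\gamma_j)\ge0$, and an upper bound for $D(\gamma_j)$ confines $d_j$ to finitely many cosets of $\Z\beta_j$.

The condition $\varepsilon_s(\ug)\ne0$ means that, for each $j<l$, either $\nu_j>\nu_{j+1}$ and $\Delta_j\le0$, or $\nu_j\le\nu_{j+1}$ and $\Delta_j>0$. Thus, all summands in (\ref{hodge}) are non-negative, and so each is at most $D(\gamma)$. There are only finitely many choices for the ranks, and $\nu$ is injective on $\Phi^+$. So the middle sum gives ii).

For i), fix the ranks. Call a maximal run of indices with the same root a \emph{block}. By (\ref{hodge}), $\Delta_j$ is bounded at the ends of the blocks, and
$$d_j=y_j\beta_j+O(1),\qquad y_j=(\Delta_j-\Delta_{j-1})/\kappa(\beta_j).$$
So the sum of the $\gamma_j$ over a block is bounded. The pairs $i<j$ from different blocks therefore make a bounded total contribution to $\sum_{i<j}\chi(\gamma_i,\gamma_j)$. Inside a block, $\chi(\gamma_i,\gamma_j)=m_iy_j-m_jy_i+O(1)$. Summing by parts, we find
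$$\sum_{i<j}\chi(\gamma_i,\gamma_j)=-\sum_{j:\ \beta_j=\beta_{j+1}}\frac{m_j+m_{j+1}}{\kappa(\beta_j)}\,\Delta_j+O(1).$$
All the $\Delta_j$ in this sum are positive. A lower bound for the left hand side thus bounds all $\Delta_j$, and with them all $d_j$.
\end{proof}

\subsection*{Inverting the Harder--Narasimhan recursion}
We need the following inversion (\cite{LR}, \cite{Re}). Let $\Gamma$ be a set of types which contains $\gamma$ and is closed under addition, and let $x,y\colon\Gamma\to\widehat K$. Suppose that, for all $\delta\in\Gamma$ of rank at most $r$,
$$x(\delta)=\sum_{\mu_s(\gamma_1)>\dots>\mu_s(\gamma_l)}w(\ug)\prod_jy(\gamma_j),$$
the sum being over decompositions of $\delta$ in $\Gamma$. Then, summing over decompositions of $\gamma$ in $\Gamma$,
\begin{equation}\label{inv}
y(\gamma)=\sum_{\Delta_1,\dots,\Delta_{l-1}>0}(-1)^{l-1}w(\ug)\prod_jx(\gamma_j),
\end{equation}
provided the terms $w(\ug)\prod_jy(\gamma_j)$ with $\Delta_1,\dots,\Delta_{l-1}>0$ tend to zero.

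To see this, substitute the first formula into the right hand side of (\ref{inv}). By concavity of Harder--Narasimhan polygons, every sequence which arises has $\Delta_1,\dots,\Delta_{l-1}>0$. Its term gets the coefficient $\prod_{j<l}(\one[\mu_s(\gamma_j)>\mu_s(\gamma_{j+1})]-1)$. If $l\ge2$, the factor at the last index $j$ with maximal $\Delta_j$ vanishes.

\subsection*{Variation of $s$}
By induction on $\sum_{i\in V} r_i$, assume that $[\fM_s(\delta)]=\Sigma_s(\delta)$ for all $s\ge1$ and all types $\delta$ of smaller rank. Fix $u\ge1$. The differences of the $\mu_u$-slopes of types of rank at most $r$ form a closed discrete set. So, for all $s\ge1$ close to $u$, every strict inequality between such $\mu_u$-slopes remains true for $\mu_s$.

It follows that a $Q$-bundle of rank at most $r$ is $u$-semistable if and only if its Harder--Narasimhan factors for $\mu_s$ all have the same $\mu_u$-slope. In view of (\ref{strata}), we may apply (\ref{inv}) to $x=[\fM_u]$, $y=[\fM_s]$, and the set $\Gamma$ of types with $\mu_u$-slope $\mu_u(\gamma)$. The sums are finite, by Proposition~\ref{necessary}. We obtain
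\begin{equation}\label{wall}
[\fM_s(\gamma)]=\sum(-1)^{k-1}w(\delta_1,\dots,\delta_k)\prod_{i=1}^k[\fM_u(\delta_i)],
\end{equation}
summed over the decompositions of $\gamma$ in $\Gamma$ with $\mu_s(\delta_1+\dots+\delta_i)>\mu_s(\gamma)$ for $i<k$.

The same identity holds with $\Sigma$ in place of $[\fM]$. Indeed,
$$\one[\Delta_j(s)>0]=\one[\Delta_j(u)>0]+\one[\Delta_j(u)=0<\Delta_j(s)].$$
Insert this into $\varepsilon_s(\ug)$, expand the product, and cut $\ug$ at the $k-1$ indices where the last summand was chosen. The sums $\delta_1,\dots,\delta_k$ of the pieces run through the index set of (\ref{wall}). The remaining $\Delta_j(u)$ are the same whether computed in $\ug$ or in its pieces. So the coefficient is $(-1)^{k-1}$ times the product of the $\varepsilon_u$ of the pieces. Finally, $w(\ug)$ is $w(\delta_1,\dots,\delta_k)$ times the product of the $w$ of the pieces.

The terms with $k\ge2$ in the two identities agree by induction. So $[\fM_s(\gamma)]-\Sigma_s(\gamma)$ is locally constant, and hence constant, on $[1,\infty)$.

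\subsection*{Large values of $s$}
Let $E$ have type $\gamma$, and let $u>0$ be an end point of $I(E)$. Apply (\ref{hodge}) at $u$ to the two pieces given by Lemma~\ref{scale}, ii). Here, $\Delta_1=0$, and both discriminants are non-negative by Proposition~\ref{necessary}. So $u$ is bounded in terms of $\gamma$. For large $s$, the stack $\fM_s(\gamma)$ is therefore the stack $\fM_\infty(\gamma)$ of those $E$ for which $I(E)$ is unbounded.

The generic fibre of such an $E$ is semistable. Since $\nu$ is injective on $\Phi^+$, it is geometrically of the form $M_\beta^{\oplus m}$. If $r$ is not a multiple of a root, then $\fM_\infty(\gamma)$ is empty, and $\Sigma_s(\gamma)=0$ for large $s$ by Lemma~\ref{conv}, ii).

Let $r=m\beta$, and let $\Gamma$ be the set of types whose rank is a multiple of $\beta$. Differences of $\mu_s$-slopes within $\Gamma$ do not depend on $s$. Let $E$ lie in $\fR(\gamma)$. Its Harder--Narasimhan filtration for $\mu_s$ is constant for large $s$, since each step is determined by comparing finitely many affine linear functions of $s$. The factors have semistable generic fibres with weakly decreasing $\nu$. As the generic fibre of $E$ is itself semistable, their types all lie in $\Gamma$. Conversely, any iterated extension of members of the stacks $\fM_\infty(\gamma_j)$, $\gamma_j\in\Gamma$, has a rigid generic fibre. So Proposition~\ref{class} and (\ref{strata}) give
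$$a(\gamma)=\sum_{\mu(\gamma_1)>\dots>\mu(\gamma_l)}w(\ug)\prod_j[\fM_\infty(\gamma_j)],$$
summed over decompositions in $\Gamma$, and likewise for every other type in $\Gamma$. By Lemma~\ref{conv}, i), this sum converges and (\ref{inv}) applies. Hence,
$$[\fM_\infty(\gamma)]=\sum_{\Delta_1,\dots,\Delta_{l-1}>0}(-1)^{l-1}w(\ug)\prod_ja(\gamma_j),$$
again summed over decompositions in $\Gamma$. By Lemma~\ref{conv}, ii), this is $\Sigma_s(\gamma)$ for large $s$. The theorem follows. \qed

\subsection*{Proof of Corollary~\ref{D}}
As above, a sufficiently small change of $\eta$ preserves all strict inequalities between slopes of types of rank at most $r$. Since all semistable objects of type $\gamma$ are stable, it does not change $\fM(\gamma)$. By first rescaling $\eta$ slightly and then perturbing it, we can arrange that $c>2g-2$ and that $\nu$ is injective on $\Phi^+$. It is such changes of $\eta$, with $\kappa$ fixed, that are meant in the statement.

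By Theorems~\ref{A} and~\ref{B}, the stack $\fM(\gamma)$ is non-empty, smooth, and irreducible of dimension $-\chi(\gamma,\gamma)$. It is a $\mathbb G_m$-gerbe over $\mathcal M(\gamma)$. If $\gamma=n\gamma'$ with $n\ge2$, Theorem~\ref{B} would give a semistable $E$ of type $\gamma'$, and $E^{\oplus n}$ would not be stable. So $\gamma$ is primitive. The line bundles $\det(E_i|_x)$ and $\det R\Gamma(E_i)$ on $\fM(\gamma)$ have weights $r_i$ and $d_i+(1-g)r_i$, and these generate $\Z$. Thus, the gerbe is trivial, and $[\mathcal M(\gamma)]=(\LL-1)[\fM(\gamma)]$. Now apply Theorem~\ref{C}. \qed

\begin{thebibliography}{99}\small
\bibitem{AC} L.~\'Alvarez-C\'onsul, \emph{Some results on the moduli spaces of quiver bundles}, Geom. Dedicata 139 (2009).
\bibitem{AGS} L.~\'Alvarez-C\'onsul, O.~Garc\'\i a-Prada, A.~Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int. Math. Res. Pap. (2006).
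\bibitem{BD} K.~Behrend, A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. 212 (2007).
\bibitem{BGP} I.~N.~Bernstein, I.~M.~Gelfand, V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).
\bibitem{Bi} E.~Bifet, \emph{Sur les points fixes du sch\'ema $\mathrm{Quot}_{\cO_X^r/X/k}$ sous l'action du tore $\mathbf G^r_{m,k}$}, C. R. Acad. Sci. Paris 309 (1989).
\bibitem{BGG} S.~Bradlow, O.~Garc\'\i a-Prada, P.~Gothen, \emph{Moduli spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann. 328 (2004).
\bibitem{BGGH} S.~Bradlow, O.~Garc\'\i a-Prada, P.~Gothen, J.~Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to $\mathrm U(p,q)$-Higgs bundles}, in: Geometry and Physics II, Oxford Univ. Press, 2018; arXiv:1703.06168.
\bibitem{CQZ} W.~Chang, Y.~Qiu, X.~Zhang, \emph{Geometric model for module categories of Dynkin quivers via hearts of total stability conditions}, J. Algebra 638 (2024); arXiv:2208.00073.
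\bibitem{DW} H.~Derksen, J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem{DGK} Y.~Diaz, C.~Gilbert, R.~Kinser, \emph{Total stability and Auslander--Reiten theory for Dynkin quivers}, arXiv:2208.02445.
\bibitem{Ga} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972).
\bibitem{GH} O.~Garc\'\i a-Prada, J.~Heinloth, \emph{The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013).
\bibitem{GHS} O.~Garc\'\i a-Prada, J.~Heinloth, A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014).
\bibitem{GK} P.~Gothen, A.~King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. 71 (2005).
\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
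\bibitem{Jo} D.~Joyce, \emph{Configurations in abelian categories IV}, Adv. Math. 217 (2008).
\bibitem{Ki} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{La} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).
\bibitem{LR} G.~Laumon, M.~Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. 7 (1996).
\bibitem{Ma} R.~Marczinzik, \emph{On total stability conditions for Dynkin quivers}, arXiv:2205.00947.
\bibitem{MR} S.~Mozgovoy, M.~Reineke, \emph{Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing}, J. \'Ec. polytech. Math. 1 (2014).
\bibitem{MS} S.~Mozgovoy, O.~Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, Compos. Math. 156 (2020).
\bibitem{Re} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
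\bibitem{S1} A.~Schmitt, \emph{Moduli problems of sheaves associated with oriented trees}, Algebr. Represent. Theory 6 (2003).
\bibitem{S2} A.~Schmitt, \emph{Moduli for decorated tuples of sheaves and representation spaces for quivers}, Proc. Indian Acad. Sci. Math. Sci. 115 (2005).
\bibitem{S3} A.~Schmitt, \emph{A remark on semistability of quiver bundles}, Eurasian Math. J. 3 (2012).
\bibitem{Sf} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{Si} A.~K.~Singh, \emph{On the smoothness of moduli spaces for quiver bundles}, arXiv:2503.12420.
\bibitem{Wa} C.~Walter, \emph{Irreducibility of moduli spaces of semi-stable sheaves on birationally ruled surfaces}, in: Algebraic Geometry (Catania 1993/Barcelona 1994), Dekker, 1998.
\end{thebibliography}

\end{document}
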